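\documentclass[english,conference,a4paper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Convex Programming Has No Spectral\\ Resolution Limit of Its Own}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Total-variation minimization is known to fail on some spike trains with
separation close to $1/m$, and its guarantees stop above the statistical
limit. We prove that convexity itself costs nothing. For every dimension,
every aperture and every prior on the supports and signs, a single convex
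program recovers each signed support that can be stably identified from a
slightly smaller aperture. Its noise amplification is optimal for that
smaller aperture, up to a constant. For bounded conditioning and local
sparsity, its size is polynomial in the number of measurements. The program
therefore attains the resolution limit wherever that limit lies. The limit is
$1/m$ in one dimension. In dimension $d$, for a ball of frequencies and the
usual wrap-around distance, we prove that it is
$(\frac12+o(1))\sqrt d/m$.
\end{abstract}

\section{Introduction}

\subsection{Line spectral estimation}

Super-resolution asks for the positions and amplitudes of finitely many spikes
on the $d$-dimensional torus, given the Fourier coefficients of their sum on
$m\Omega\cap\Z^d$. The integer $m$ is the cut-off, and
$\Omega\subset[-1,1]^d$ is the \emph{aperture}. Line spectral estimation is
the case $\Omega=[-1,1]$, and a circular lens corresponds to a disc.

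We measure positions in units of $1/m$. A \emph{spike train} is then a
finitely supported complex measure on $\T_m=\R^d/m\Z^d$, and a separation
$\Delta$ stands for $\Delta/m$ on the unit torus. The observations of an
unknown train $\mu_0$ are
\[
y(\xi)=\hat\mu_0(\xi)+e(\xi),\qquad \xi\in\Omega\cap m^{-1}\Z^d,
\]
where $\hat\mu(\xi)=\int e^{-2\pi i\xi\cdot x}\,\mathrm d\mu(x)$ and $e$ is an
arbitrary perturbation. For a real weight $V$, put
\[
\En(V,\nu)=m^{-d}\sum_{\xi\in m^{-1}\Z^d}V(\xi)\,|\hat\nu(\xi)|^2 .
\]
The energy in a band $A$ is $\|\nu\|_A^2=\En(\one_A,\nu)$, and we use the same
notation for vectors such as $e$. Errors are measured over all frequencies, by
\[
\|\nu\|^2=\En(\omega_p,\nu),\qquad \omega_p(\xi)=(1+|\xi|^2)^{-p},
\]
with a fixed integer $p\ge d+2$. Between separated trains, this norm is
equivalent to the $\ell^2$ error on the amplitudes and on the
amplitude-weighted positions (Lemma~\ref{lem:param}).

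\subsection{The spectral resolution limit}

\begin{defn}[Model]
A \emph{model} is a set $\Sigma$ of spike trains such that $f\mu\in\Sigma$ for
every $\mu\in\Sigma$ and every function $f\ge0$.
\end{defn}

The main example is the set $\Sigma_\Delta$ of trains whose spikes are at
wrap-around distance at least $\Delta$ for a given norm $N$. Positivity, a
bound on the number of spikes, and Rayleigh regularity \cite{Donoho} also
define models.

\begin{defn}[Condition number]
The condition number of $\mu_0\in\Sigma$ for the band $A$ is
\[
\kappa_A(\mu_0)=\sup\frac{\|\mu-f\mu_0\|}{\|\mu-f\mu_0\|_A},
\]
taken over all $\mu\in\Sigma$ and $f\ge0$ with $\mu\ne f\mu_0$.
\end{defn}

This number depends only on the support and the complex signs of $\mu_0$, and
it constrains every method. Indeed, the restriction of $\hat\mu$ to $A$ is
both the noiseless data of $\mu$ and the data of $f\mu_0$ under a noise of
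norm $\|\mu-f\mu_0\|_A$. Any estimator errs by at least
$\frac12\|\mu-f\mu_0\|$ on one of the two. No estimator that sees only $A$ can
therefore guarantee a noise amplification below $\frac12\kappa_A(\mu_0)$ on
all such pairs.

The \emph{resolution limit} $\gamma=\gamma(\Omega,N)$ is the infimum of the
separations $\Delta$ for which
$\sup_{\mu_0\in\Sigma_\Delta}\kappa_\Omega(\mu_0)$ stays bounded as
$m\to\infty$. On the line the transition occurs at $1$
\cite{Moitra,Hockmann}. For the disc, Chen and Moitra \cite{ChenMoitra} proved
exponential instability below $\sqrt{4/3}\approx1.155$ and gave an efficient
algorithm above $1.530\ldots$ Hockmann and Kunis \cite{HK23,Hockmann} proved
that the problem for a ball is well conditioned above the Rayleigh separation
$j_{d/2,1}/\pi$, which is about $1.22$ in the plane. For a ball of frequencies
and separation in the maximum norm, they obtained Lipschitz stability from
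$2\sqrt d$ onwards \cite{HK21}. These last results concern the inverse map and
do not compute it.

\subsection{Reconstruction via convex optimization}

On the line, minimizing the total variation (TV) is exact for $\Delta\ge2$
\cite{CFG}, and even for $\Delta\ge1.26$ \cite{FG}, when $m$ is large.
Ferreira Da Costa and Dai \cite{FD} showed that it can fail at separations
tending to $1$. Their work was motivated by the conjecture that the transition
of this convex program coincides with the statistical one.

Behind that conjecture lies a broader question: does a tractable convex
program succeed whenever stable recovery is possible at all? An \emph{ideal}
decoder always exists under a stability assumption \cite{Bourrier}, but it
searches globally over a non-convex set \cite{TA}. The efficient methods that
we know of, including the recent multidimensional Gradient-MUSIC \cite{FL},
each come with a sufficient separation of their own. We answer the question in
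the affirmative, one signed support at a time.

\section{Main results}

\subsection{A local convex relaxation}

Fix a margin $0<\eta\le1$ and a target condition number $K\ge1$. Put
$\epsilon=1/(4K^2)$ and
\[
\Omega_\eta=\{\xi:\ \xi+[-\eta,\eta]^d\subset\Omega\},\quad
W=\tfrac12\one_{\Omega_\eta}-\epsilon\,\omega_p .
\]
Let $w\ge0$ be the $n$-fold convolution of the indicator of
$[-\frac1{2\eta},\frac1{2\eta}]^d$, normalized by $\int w^2=1$. Its support is
a cube of side $r=n/\eta$, and we call $r$ the \emph{range}. Write
$w_t=w(\cdot-t)$.

For $j\in\Z^d/m\Z^d$, let $I_j=j+[0,1)^d$ and
$B_j=I_j+[-\frac r2,\frac r2]^d$. The Hermitian form
\[
Q_j(\mu)=\int_{I_j}\En(W,w_t\mu)\,\mathrm dt
\]
depends only on the restriction of $\mu$ to the box $B_j$.

The unknowns of the program are a spike train $\mu$ and, for each $j$, a
finitely supported probability distribution $\pi_j$ on the trains
$\alpha\in\Sigma$ that are supported in $B_j$. The program reads
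\begin{equation}\label{eq:P}
\begin{aligned}
\text{minimize}\quad&F(\mu,\pi)=\|\hat\mu-y\|_\Omega^2\\
&\qquad+\sum_j\big(\E_{\pi_j}Q_j(\alpha)-Q_j(\mu)\big)\\
\text{subject to}\quad&\E_{\pi_j}\alpha=\one_{B_j}\mu\quad\text{for all }j.
\end{aligned}
\end{equation}
It is least squares, penalized by the variance that is needed to write $\mu$
locally as an average of elements of the model. A train $\mu\in\Sigma$ gives a
feasible point with zero penalty, by taking for $\pi_j$ the point mass at
$\one_{B_j}\mu$.

Penalties that equal a convex envelope minus a quadratic form appear in
\cite{Soubies,Carlsson}, and quadratic forms are convexified block by block in
\cite{Atamturk}. What is new here is a choice of local forms that keeps the
program convex and loses none of the stability of the problem.

\subsection{Optimality of convex programming}

\begin{thm}[No loss from convexity]\label{thm:main}
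There is an integer $n=O(\log(2K/\eta))$, depending only on $d,p,K,\eta$, such
that the following holds for every $m\ge r+1$, every aperture and every model.
\begin{enumerate}
\item Program \eqref{eq:P} is convex.
\item If $\mu_0\in\Sigma$ and $\kappa_{\Omega_\eta}(\mu_0)\le K$, then every
feasible point satisfies
\begin{equation}\label{eq:main}
\|\mu-\mu_0\|^2\le CK^2\big(F(\mu,\pi)+\|e\|_\Omega^2\big).
\end{equation}
\end{enumerate}
In particular, if $e=0$, the minimum is attained and every minimizer has
$\mu=\mu_0$. In general, every feasible point whose value is within $\delta^2$
of the infimum satisfies
\[
\|\mu-\mu_0\|\le CK(\|e\|_\Omega+\delta).
\]
The constants depend only on $d$ and $p$.
\end{thm}

The program uses neither the support, nor the number of spikes, nor their
dynamic range. The hypothesis concerns only the signed support of $\mu_0$, so
other elements of the model may be badly conditioned or even unidentifiable.
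When $K$ is comparable to $\kappa_{\Omega_\eta}(\mu_0)$, the error matches up
to a constant the lower bound that holds for all estimators with aperture
$\Omega_\eta$. The proof is given in Section~\ref{sec:main}.

\begin{cor}[The limit is attained]\label{cor:limit}
Let $\Omega$ be convex, with the origin in its interior, and let
$\Delta>\gamma(\Omega,N)$. There are $\eta$ and $K$ such that, for all large
$m$, Program \eqref{eq:P} recovers every $\mu_0\in\Sigma_\Delta$ exactly and
stably in the sense of Theorem~\ref{thm:main}.
\end{cor}

Below $\gamma$, no estimator has a noise amplification that is bounded in $m$.
The next theorem locates the limit.

\begin{thm}[Values of the limit]\label{thm:values}
\leavevmode
\begin{enumerate}
\item If $d=1$, $\Omega=[-1,1]$ and $N$ is the absolute value, then
$\gamma=1$.
\item If $\Omega$ is the Euclidean unit ball and $N$ is the Euclidean norm,
then $\gamma\le j_{d/2,1}/\pi$.
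\item If $\Omega$ is the unit ball of $\ell^q$, with $1\le q\le2$, and $N$ is
the maximum norm, then
\[
\Big(1+\frac{d-1}{2^q}\Big)^{1/q}\le\gamma\le
\big(\tfrac12+o(1)\big)\,d^{1/q}
\]
as $d\to\infty$. Hence $\gamma\sim\frac12d^{1/q}$.
\end{enumerate}
\end{thm}

The first two values are those of \cite{Moitra,HK23,Hockmann}, and we prove
them in the form that we need. By Corollary~\ref{cor:limit}, convex
programming thus succeeds at every separation above $1/m$ on the line, against
$1.26/m$ in \cite{FG}. In the plane it succeeds at $1.22/m$, against $1.53/m$
for the algorithm of \cite{ChenMoitra}. The third statement replaces the
$2\sqrt d$ of \cite{HK21} by an asymptotically sharp constant.

Theorem~\ref{thm:main} also applies when there is no separation at all.

\begin{prop}[Colliding spikes]\label{prop:sparse}
Let $d=1$, and let $\Sigma$ consist of all trains with at most $s$ spikes.
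There are $p$ and $K$, depending only on $s$, such that
$\kappa_{[-1/2,1/2]}(\mu_0)\le K$ for all $\mu_0\in\Sigma$ and $m\ge4s$.
\end{prop}

With $\Omega=[-1,1]$ and $\eta=\frac12$, Program \eqref{eq:P} therefore
recovers $s$ arbitrarily close spikes of arbitrary signs, with a range
independent of $m$.

\subsection{Size of the program}

Let $1/\tau$ be a positive integer. To \emph{round} a train, move each spike
to a nearest point of $\tau\Z^d$, and round the real and imaginary parts of
its amplitude towards zero to a multiple of $\tau$.

\begin{prop}[Finite form]\label{prop:size}
In the setting of Theorem~\ref{thm:main}, let $\mu_0$ have $s$ spikes of
modulus at most $1$, with at most $S$ of them in any cube of side $r+2$.
Assume that the rounded train belongs to $\Sigma$. Then \eqref{eq:P} can be
restricted to a linearly constrained convex quadratic program with at most
\[
m^d\,(Cr/\tau)^{(d+2)S}
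\]
variables, whose $\delta^2$-optimal points satisfy
\[
\|\mu-\mu_0\|\le CK(\|e\|_\Omega+\tau s+\delta).
\]
\end{prop}

For $\Sigma_\Delta$ one has $S=O(r^d)$, and the rounding assumption holds as
soon as the separation of $\mu_0$ exceeds $\Delta$ by a multiple of $\tau$.
The size is then polynomial in $m$ and $1/\tau$, and quasi-polynomial in $K$.

The exponent is large, and we do not propose \eqref{eq:P} as a practical
solver. The margin $\eta$ also rules out randomly subsampled frequencies.
Finally, we determine neither the threshold of TV minimization itself nor the
value of $\gamma$ for the disc.

\subsection{Notations}

The symbols $|\cdot|$ and $|\cdot|_\infty$ denote the Euclidean and maximum
norms. The first positive zero of the Bessel function $J_a$ is $j_{a,1}$.
Constants $c,C>0$ may change from line to line and never depend on $m$. A
function whose support is smaller than the torus is identified with its
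periodization.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Localization}

Since $r\le m$, Parseval's identity shows that
$\rho(\xi)=m^{-d}|\hat w(\xi)|^2$ is a probability distribution on
$m^{-1}\Z^d$. Convolutions with $\rho$ are taken on this lattice. The next
identity is a form of the localization formula from spectral theory
\cite{CFKS}.

\begin{lem}\label{lem:loc}
For every summable weight $V$ and every spike train $\nu$,
\[
\int_{\T_m}\En(V,w_t\nu)\,\mathrm dt=\En(\rho*V,\nu).
\]
\end{lem}

\begin{IEEEproof}
Expanding $w_t$ in its Fourier series gives
\[
\widehat{w_t\nu}(\zeta)=m^{-d}\sum_\xi\hat w(\zeta-\xi)\,\hat\nu(\xi)\,
e^{-2\pi i(\zeta-\xi)\cdot t}.
\]
By Parseval's identity in $t$, the integral of
$|\widehat{w_t\nu}(\zeta)|^2$ equals
$\sum_\xi\rho(\zeta-\xi)|\hat\nu(\xi)|^2$. Multiply by $m^{-d}V(\zeta)$, sum
over $\zeta$, and use that $\rho$ is even.
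\end{IEEEproof}

Windowing leaks energy from unobserved frequencies into $\Omega_\eta$. The
negative part of $W$ is there to absorb this leak, as the following lemma
shows. It is proved in Section~\ref{sec:aux}.

\begin{lem}\label{lem:window}
There are $c_0>0$, depending only on $d$ and $p$, and an integer
$n=O(\log(2K/\eta))$ such that, on $m^{-1}\Z^d$,
\[
\rho*\omega_p\ge c_0\,\omega_p\qquad\text{and}\qquad
\rho*W\le\tfrac12\one_\Omega .
\]
\end{lem}

\subsection{Convexity}

The cells $I_j$ partition the torus. Lemmas~\ref{lem:loc} and \ref{lem:window}
give, for every spike train $\nu$,
\begin{equation}\label{eq:sumQ}
\sum_jQ_j(\nu)=\En(\rho*W,\nu)\le\tfrac12\|\nu\|_\Omega^2 .
\end{equation}
The objective $F$ is linear in $\pi$. Its quadratic part in $\mu$ is
$\|\mu\|_\Omega^2-\sum_jQ_j(\mu)$, which is nonnegative by \eqref{eq:sumQ}.
The constraints are linear, so the program is convex.

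\subsection{Local coercivity}

Assume that $\kappa_{\Omega_\eta}(\mu_0)\le K$. Let $\alpha\in\Sigma$ and
$\sigma=w_t(\alpha-\mu_0)$. Since $w_t\ge0$, the train $w_t\alpha$ belongs to
$\Sigma$, and $w_t\mu_0$ has the form $f\mu_0$. Hence
$\|\sigma\|\le K\|\sigma\|_{\Omega_\eta}$, and
\begin{equation}\label{eq:coercive}
\En(W,\sigma)\ge\Big(\frac1{2K^2}-\epsilon\Big)\|\sigma\|^2
=\epsilon\|\sigma\|^2 .
\end{equation}

Now let $(\mu,\pi)$ be feasible and put $\nu=\mu-\mu_0$. The mean of $\pi_j$
agrees with $\mu$ on $B_j$, and a variance does not depend on the choice of
origin. Therefore
\[
\E_{\pi_j}Q_j(\alpha)-Q_j(\mu)=\E_{\pi_j}Q_j(\alpha-\mu_0)-Q_j(\nu).
\]
By \eqref{eq:coercive} and Jensen's inequality,
\begin{align*}
\E_{\pi_j}Q_j(\alpha-\mu_0)
&\ge\epsilon\int_{I_j}\E_{\pi_j}\|w_t(\alpha-\mu_0)\|^2\,\mathrm dt\\
&\ge\epsilon\int_{I_j}\|w_t\nu\|^2\,\mathrm dt .
\end{align*}
Sum over $j$, and apply Lemmas~\ref{lem:loc} and \ref{lem:window} together
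with \eqref{eq:sumQ}. The penalty in \eqref{eq:P} is thus at least
\begin{equation}\label{eq:penalty}
\epsilon c_0\|\nu\|^2-\tfrac12\|\nu\|_\Omega^2 .
\end{equation}

\subsection{Conclusion on Theorem \ref{thm:main}}

The data term satisfies
\[
\|\hat\mu-y\|_\Omega^2=\|\hat\nu-e\|_\Omega^2
\ge\tfrac12\|\nu\|_\Omega^2-\|e\|_\Omega^2 .
\]
Adding \eqref{eq:penalty} gives
$F(\mu,\pi)\ge\epsilon c_0\|\nu\|^2-\|e\|_\Omega^2$, which is \eqref{eq:main}
with $C=4/c_0$. The train $\mu_0$ provides a feasible point of value
$\|e\|_\Omega^2$, and the remaining assertions follow.\hfill\IEEEQED

\subsection{Consequences}

\begin{IEEEproof}[Proof of Corollary \ref{cor:limit}]
Choose $\Delta'<\Delta$ for which the condition numbers stay bounded, and put
$m'=\lceil m\Delta'/\Delta\rceil$. The dilation by $m'/m$ maps
$\Delta$-separated trains on $\T_m$ to $\Delta'$-separated trains on
$\T_{m'}$. It changes the norms by bounded factors, and the aperture $\Omega$
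on $\T_{m'}$ corresponds to $(m'/m)\Omega$ on $\T_m$.

Fix $\lambda\in(\Delta'/\Delta,1)$, and take $\eta$ so small that
$[-\eta,\eta]^d\subset(1-\lambda)\Omega$. By convexity,
$(m'/m)\Omega\subset\lambda\Omega\subset\Omega_\eta$ for large $m$. Hence
$\kappa_{\Omega_\eta}$ is bounded on $\Sigma_\Delta$, and
Theorem~\ref{thm:main} applies.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{prop:size}]
Restrict $\pi_j$ to the trains of $\Sigma$ that are sums of at most $S$ terms
$c\,\delta_x$, with $x\in B_j\cap\tau\Z^d$, $c\in\tau\Z+i\tau\Z$ and
$|c|\le1$. There are at most $(Cr/\tau)^{(d+2)S}$ of them. The variables are
their probabilities and the amplitudes of $\mu$ on the grid.

The rounded train gives a feasible point with zero penalty. Its Fourier
coefficients on $\Omega$ differ from those of $\mu_0$ by at most $C\tau s$, so
its value is at most $(\|e\|_\Omega+C\tau s)^2$. It remains to apply
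\eqref{eq:main}, which holds at every feasible point.
\end{IEEEproof}

\section{Proofs of Theorem \ref{thm:values} and
Proposition \ref{prop:sparse}}

\subsection{Separating minorants}

\begin{defn}[Separating minorant]
A \emph{separating minorant of radius $R$} for the norm $N$ is a real, even,
continuous function $\psi$ on $\R^d$ with the following properties.
\begin{enumerate}
\item $\psi(0)=1$, and $\psi(x)=0$ when $N(x)\ge1$.
\item $\hat\psi(\xi)\le0$ when $|\xi|\ge R$.
\item For any two $1$-separated subsets $X,X'$ of a sufficiently large torus,
the matrix $(|\psi(x-x')|)_{x\in X,\,x'\in X'}$ has operator norm at most $1$.
\end{enumerate}
\end{defn}

The first two properties are those of Ingham's method \cite{KL,KMPO}. The
third one controls the interaction between two different supports. The next
lemma is proved in Section~\ref{sec:aux}.

\begin{lem}\label{lem:minorant}
If $N$ has a separating minorant of radius $R$, and if $\Omega$ contains the
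Euclidean ball of radius $\varrho$ around the origin, then
$\gamma(\Omega,N)\le R/\varrho$.
\end{lem}

\subsection{Euclidean separation}

We use the function of \cite{HK23}. Let $z=j_{d/2,1}$ and
$\Lambda(t)=t^{1-d/2}J_{d/2-1}(t)$. Since
$\Lambda'(t)=-t^{1-d/2}J_{d/2}(t)$, the function $\Lambda$ decreases on
$[0,z]$ and $\Lambda'(z)=0$. Moreover $\Lambda(z)<0$, by the interlacing of
Bessel zeros.

Let $B$ be the ball of radius $\frac12$, and put
\[
\phi(x)=\Big(1-\frac{\Lambda(2z|x|)}{\Lambda(z)}\Big)\one_B(x).
\]
This function is nonnegative and $C^1$, and it satisfies
$\phi+\nabla^2\phi/(4z^2)=\one_B$ in the sense of distributions. Define
$\psi=\phi*\one_B/\int\phi$. Then $\psi(0)=1$, $\psi$ vanishes for $|x|\ge1$,
and $\hat\psi$ is a positive multiple of
$(1-\pi^2|\xi|^2/z^2)\,\hat\phi(\xi)^2$.

The translates of $B$ by a $1$-separated set have disjoint interiors. All row
and column sums of the nonnegative matrix $(\psi(x-x'))$ are therefore at most
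$1$, and so is its norm by Schur's test. Thus $\psi$ is a separating minorant
of radius $z/\pi$. Lemma~\ref{lem:minorant} gives statement 2). Since
$j_{1/2,1}=\pi$, it also gives the upper bound in statement 1).

\subsection{Separation in the maximum norm}

Fix $0<\theta<\frac12$. Choose a smooth even function $\phi$ that is
nonincreasing on $[0,\infty)$, is positive exactly on $(-\frac12,\frac12)$,
and satisfies
\[
\|\phi\|_{L^2}=1,\qquad\|\phi'\|_{L^2}\le(1+\theta)\pi .
\]
It is obtained by slightly compressing the arch $\cos\pi t$, convolving it
with a narrow symmetric decreasing bump, and normalizing.

Let $g=\phi*\phi$. This function is even, nonincreasing on $[0,\infty)$ and
positive on $(-1,1)$, with $g(0)=1$ and $\hat g\ge0$. Put
$G(x)=\prod_lg(x_l)$. The translates of $\prod_l\phi(x_l)$ by a $1$-separated
set are orthonormal. Hence the matrix $(G(x-x'))$ pairs two orthonormal
families, and its norm is at most $1$. It suffices to construct a minorant
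with $|\psi|\le G$.

Let $f(t)=g((1+\theta)t)$, so that $0\le f\le g$, and set
\[
b=-\frac{f''(0)}{4\pi^2}\le\frac{(1+\theta)^4}4,\qquad
u=\frac{f''}{4\pi^2}+bf .
\]
The function $u$ is smooth and even. It vanishes at $0$, and $g$ is bounded
below on its support. Hence
\[
|u(t)|\le Mt^2g(t)
\]
for some $M>0$ that depends on $\theta$ but not on $d$.

Put $A=2M/(\pi\theta)^2$ and
\begin{align*}
\psi_0(x)&=\Big(bd+A+\frac{\nabla^2}{4\pi^2}\Big)\prod_lf(x_l)\\
&=A\prod_lf(x_l)+\sum_lu(x_l)\prod_{k\ne l}f(x_k).
\end{align*}
The first line shows that $\hat\psi_0(\xi)\le0$ when $|\xi|^2\ge bd+A$. The
second shows that $\psi_0(0)=A$ and
\[
|\psi_0(x)|\le(A+M|x|^2)\,G(x).
\]

We remove the quadratic factor by a modulation. Define
\[
\psi(x)=A^{-1}\psi_0(x)\prod_l\cos(\pi\theta x_l).
\]
On $[-1,1]^d$, the product of cosines lies between $0$ and
$\exp(-\pi^2\theta^2|x|^2/2)=\exp(-M|x|^2/A)$. Therefore $|\psi|\le G$ and
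$\psi(0)=1$. Moreover, $\hat\psi$ is an average of translates of
$\hat\psi_0/A$ by vectors of length $\theta\sqrt d/2$. So $\psi$ is a
separating minorant of radius
\[
R=\sqrt{bd+A}+\tfrac12\theta\sqrt d .
\]

For $1\le q\le2$, the unit ball of $\ell^q$ contains the Euclidean ball of
radius $d^{1/2-1/q}$. Since $b$ and $A$ do not depend on $d$,
Lemma~\ref{lem:minorant} yields
\[
\limsup_{d\to\infty}\ \gamma\,d^{-1/q}\le\tfrac12(1+\theta)^2+\tfrac12\theta .
\]
Letting $\theta\to0$ gives the upper bound in statement 3).

\subsection{Indistinguishable trains}

Let $\Delta<\Gamma=(1+(d-1)2^{-q})^{1/q}$. For large $m$ there is an even
integer $L$ such that $a=m/L$ lies in $[\Delta,\Gamma)$. Consider
\[
\mu=\sum_{k\in(\Z/L\Z)^d}(-1)^{k_2+\dots+k_d}\,\delta_{ak},
\]
and let $\mu'$ be its translate by $(a/2,0,\dots,0)$. The two trains are
distinct and belong to $\Sigma_\Delta$.

The transform $\hat\mu$ is supported on the points $l/a$ with
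$l\in\Z\times(\Z+\frac12)^{d-1}$, where $\hat\mu'=(-1)^{l_1}\hat\mu$. Hence
$\hat\mu-\hat\mu'$ vanishes unless $l_1$ is odd. The remaining frequencies
have $\ell^q$ norm at least $\Gamma/a>1$, so the two trains produce the same
data. This proves the lower bound in statement 3) and, with $d=1$, the lower
bound in statement 1).\hfill\IEEEQED

\subsection{Proof of Proposition \ref{prop:sparse}}

We use a recurrence in the manner of Tur\'an \cite{Turan}. Let $\nu$ be
supported on $L=2s$ points $x$, and let $h\in m^{-1}\Z$. With
$T\hat\nu(\xi)=\hat\nu(\xi-h)$, the operator
$\prod_x(1-e^{-2\pi ihx}T)$ annihilates $\hat\nu$. Therefore
\[
|\hat\nu(\xi)|\le\sum_{k=1}^L\binom Lk|\hat\nu(\xi-kh)| .
\]
For $R\ge\frac12$ and $m\ge2L$, we can choose $h\in[R/L,2R/L]$. If
$R<\xi\le R+h$, all the points $\xi-kh$ lie in $[-R,R]$, so
$\|\nu\|_{(R,R+h]}\le2^L\|\nu\|_{[-R,R]}$. The negative frequencies are
treated in the same way.

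Multiplying $R$ by $1+1/L$ thus multiplies $\|\nu\|_{[-R,R]}$ by at most
$2^{L+1}$. By iteration,
\[
\|\nu\|_{[-R,R]}\le CR^a\|\nu\|_{[-1/2,1/2]},
\]
where $a$ and $C$ depend only on $s$. For $p>a$, summing over dyadic intervals
gives $\|\nu\|\le K\|\nu\|_{[-1/2,1/2]}$.\hfill\IEEEQED

\section{Proofs of the auxiliary lemmas}\label{sec:aux}

\subsection{Proof of Lemma \ref{lem:window}: Leakage of the window}

We have
\[
\hat w(\xi)=\hat w(0)\prod_l
\Big(\frac{\sin(\pi\xi_l/\eta)}{\pi\xi_l/\eta}\Big)^n,
\]
and $\hat w(0)^2\le r^d$ by the Cauchy--Schwarz inequality. Take $n\ge p$ and
put $\beta=r^d\pi^{-2n}$. Then
\begin{equation}\label{eq:tail}
\rho(\xi)\le m^{-d}\beta\,\big(|\xi|_\infty/\eta\big)^{-2p}
\quad\text{for }|\xi|_\infty\ge\eta .
\end{equation}
Let $n\ge p$ be the smallest integer with $C_0\beta\le\epsilon$, where $C_0$
is a large constant depending only on $d$ and $p$. Since
$\beta=(n/\eta)^d\pi^{-2n}$, this gives $n=O(\log(2K/\eta))$.

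By \eqref{eq:tail}, the mass of $\rho$ outside $[-1,1]^d$ is at most
$C\beta\le\frac12$. For $\zeta\in[-1,1]^d$ we have
$1+|\xi-\zeta|^2\le(2+2d)(1+|\xi|^2)$. The first inequality of the lemma
follows, with $c_0=\frac12(2+2d)^{-p}$.

On $\Omega$, the second inequality holds because $W\le\frac12$. Now let
$\xi\notin\Omega$ and $\zeta\in\Omega_\eta$. Then $|\xi-\zeta|_\infty>\eta$
and $|\zeta|_\infty\le1$, so
\[
\frac{|\xi-\zeta|_\infty}\eta\ge\max(1,|\xi|_\infty-1)
\ge\frac{1+|\xi|_\infty}3 .
\]
The set $\Omega_\eta$ contains at most $(3m)^d$ lattice points. By
\eqref{eq:tail} and the choice of $C_0$,
\[
(\rho*\one_{\Omega_\eta})(\xi)\le C\beta\,\omega_p(\xi)
\le\epsilon c_0\,\omega_p(\xi)\le\epsilon\,(\rho*\omega_p)(\xi).
\]
Hence $(\rho*W)(\xi)\le0$.\hfill\IEEEQED

\subsection{The error norm on separated trains}

Let $\mu,\mu'\in\Sigma_\Delta$. Call a spike $c\delta_x$ of $\mu$ and a spike
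$c'\delta_{x'}$ of $\mu'$ a \emph{pair} if $N(x-x')\le\Delta/3$. By
separation, each spike belongs to at most one pair. Define
\[
D^2=\sum_{\text{pairs}}\big(|c-c'|^2+|c|^2|x-x'|^2\big)
+\sum_{\text{unpaired}}|c|^2,
\]
where the last sum runs over the unpaired spikes of both trains.

\begin{lem}\label{lem:param}
For every integer $k>d/2+1$ and all large $m$, the ratio of
$\En(\omega_k,\mu-\mu')$ to $D^2$ lies between two positive constants that
depend only on $d,k,N,\Delta$.
\end{lem}

\begin{IEEEproof}
Put $\nu=\mu-\mu'$. Up to constants independent of $m$, the quantity
$\En(\omega_k,\nu)^{1/2}$ is the norm of $\nu$ in the dual of the Sobolev
space $H^k(\T_m)$.

Call each pair and each unpaired spike a \emph{cluster}, and let $D_U^2$ be
the contribution of a cluster $U$ to $D^2$. Distinct clusters are more than
$\Delta/3$ apart. The contribution of a pair to $\int f\,\mathrm d\nu$ is
\[
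(c-c')f(x')+c\,(f(x)-f(x')).
\]
A cluster therefore contributes at most $CD_U$ times the $C^1$ norm of $f$ on
a ball of radius $\Delta$ around one of its points. These balls have bounded
overlap. The Sobolev embedding on each ball and the Cauchy--Schwarz inequality
give $|\int f\,\mathrm d\nu|\le CD\|f\|_{H^k}$.

Conversely, associate with a pair the affine function
\[
t\mapsto\overline{c-c'}+\bar c\,(x-x')\cdot(t-x'),
\]
and with an unpaired spike the conjugate of its amplitude in $\nu$. Multiply
each of these functions by a cut-off that equals $1$ on the cluster, is
supported within distance $\Delta/6$ of it, and has uniformly bounded
derivatives. The supports are disjoint. The sum $f$ of these products
satisfies $\int f\,\mathrm d\nu=D^2$ and $\|f\|_{H^k}\le CD$, which gives the
lower bound.
\end{IEEEproof}

\subsection{Proof of Lemma \ref{lem:minorant}: From minorants to stability}

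Let $\Delta>R/\varrho$. Let $\chi$ be a smooth even probability density that
is positive exactly on the open ball of radius $\varrho-R/\Delta$. Put
\[
\psi_1(x)=\psi(x/\Delta)\,\hat\chi(x),\qquad V=\hat\psi_1 .
\]
The function $V$ is bounded and continuous. It is the convolution of $\chi$
with a nonzero real-analytic function that is nonpositive for
$|\xi|\ge R/\Delta$. Hence $V(\xi)<0$ for $|\xi|\ge\varrho$.

The Fourier series of $\psi_1$ on $\T_m$ converges absolutely, because
$\psi_1$ is continuous and all but finitely many of its coefficients have the
same sign. Let $\nu=\mu-\mu'$, where $\mu,\mu'\in\Sigma_\Delta$ have
amplitudes $c_x$ and $c'_{x'}$. Two distinct spikes of the same train do not
interact through $\psi_1$, so
\begin{align*}
\En(V,\nu)={}&\sum_x|c_x|^2+\sum_{x'}|c'_{x'}|^2\\
&-2\operatorname{Re}\sum_{x,x'}c_x\overline{c'_{x'}}\,\psi_1(x-x').
\end{align*}
Since $|\hat\chi|\le1$, the third property of $\psi$ shows that
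$\En(V,\nu)\ge0$.

Fix $L>\varrho$. On $\{\varrho\le|\xi|\le L\}$ the function $V$ is bounded
above by a negative constant. It follows that
\[
\|\nu\|^2_{\{|\xi|\le L\}}\le C_L\|\nu\|_\Omega^2 .
\]
The frequencies $|\xi|>L$ contribute at most $L^{-2}\En(\omega_{p-1},\nu)$ to
$\|\nu\|^2$. By Lemma~\ref{lem:param}, applied with $k=p-1$ and with $k=p$,
this is at most $CL^{-2}\|\nu\|^2$. Choosing $L$ with $CL^{-2}\le\frac12$
gives $\|\nu\|^2\le2C_L\|\nu\|_\Omega^2$ for all large $m$. Hence
$\gamma\le\Delta$, and the lemma follows.\hfill\IEEEQED

\end{document}
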